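\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Early energy-based resetting can reverse noise-enhanced stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Resetting a particle when its energy falls to a fixed threshold has been reported, at one noise amplitude, to cancel the noise-enhanced stability of the Hénon-Heiles system. In this paper, we show analytically that it is better to act on the earliest fluctuations as well. At any noise amplitude $\xi$, one energy check shortly after the launch improves the fixed threshold whenever the mean escape time has a nonzero derivative with respect to the launching energy. For weak noise, we find the optimum over all causal protocols. It saves a time $\xi|\nabla_vT_0|^2$, where $T_0$ is the noiseless escape time, whereas time-based resetting and fixed thresholds save nothing at this order. Finally, for hyperbolic chaotic scattering and under nondegeneracy conditions, we prove that an energy check makes the angle-averaged escape faster than the noiseless one for every sufficiently weak noise. The margin is $\xi^{\alpha/2+o(1)}$, where $\alpha$ is the uncertainty exponent, and no protocol achieves a better exponent.
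\end{abstract}

\maketitle

\section{Introduction}

Stochastic resetting consists in interrupting a random search and starting it again \cite{Evans2011,Evans2020}. Think of a particle that has to leave a potential well. Most attempts are short, but a few last long enough to dominate the mean. Abandoning them can pay off, even though the time already invested is lost. When a clock decides the restart, a sufficient condition for a gain is that the coefficient of variation of the escape time exceeds one \cite{Pal2017}.

A natural target for this strategy is noise-enhanced stability, in which noise lengthens the mean escape time \cite{Altmann2010,Nieto2021}. Time-based resetting was applied to it in Ref.~\cite{Capala2022}. Cantisán, Nieto, Seoane and Sanjuán \cite{Cantisan2024} proposed instead to reset when the energy drops to a threshold $E_r$. They simulated the Hénon-Heiles system at the noise amplitude of strongest trapping, $\xi_s=10^{-3.38}$. Their best threshold lowered the mean escape time from $12.97$ to $8.81$, slightly below the noiseless value $8.95$. They also argued that chaos favors resetting. It remained open whether the noiseless value can be beaten over a whole range of amplitudes, and what the best protocol is.

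Protocols that use the state of the system have received much attention. They include space-dependent rates \cite{Evans2011a}, resetting at thresholds \cite{DeBruyne2020,Biswas2025}, an optimal control formulation \cite{DeBruyne2023}, and adaptive rules optimized numerically \cite{Keidar2024}. In probability theory, the optimal time with restarts is a version of the Gittins index \cite{Dumitriu2003}, and it has been computed for one-dimensional diffusions, lattice walks and Brownian motion \cite{Karatzas1984,Janson2012}. To our knowledge, it has not been determined for a noisy Hamiltonian flow.

Here, we keep the equations of motion and the resetting move of Ref.~\cite{Cantisan2024}, and change only the rule that triggers the reset. The idea is that a fluctuation of size $\sqrt{\xi t}$ can be observed in a time $t$, so the earliest fluctuations are very cheap to select. We obtain three results. First, a single early check improves a fixed threshold at any noise amplitude, under a simple derivative criterion. Second, a moving threshold is optimal among all causal protocols to first order in $\xi$. Neither result assumes anything about chaos. Third, in hyperbolic chaotic scattering an energy check beats the noiseless system for all weak noise, by a margin whose exponent is optimal and is set by the fractal dimension of the basin boundary.

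The paper proceeds as follows. Section~\ref{sec:model} presents the model. Sections~\ref{sec:check} and \ref{sec:moving} analyze the check and the moving threshold, and Sec.~\ref{sec:chaos} treats the chaotic regime. We compare the protocols in Sec.~\ref{sec:comparison} and discuss the scope of the results in Sec.~\ref{sec:conclusions}.

\section{Escape and resetting in the Hénon-Heiles system}\label{sec:model}

We consider a particle in the plane with state $Z=(q,v)$ and energy $H=|v|^2/2+V(q)$. It obeys
\begin{equation}
dq=v\,dt,\qquad dv=-\nabla V(q)\,dt+\ep\,dW,\qquad \ep=\sqrt{2\xi},
\end{equation}
where $W$ is a standard planar Brownian motion. We write $f=(v,-\nabla V)$ for the noiseless vector field, $\varphi_t$ for its flow, and $\cL=f\cdot\nabla+\xi\Delta_v$ for the generator. The Hénon-Heiles potential \cite{Henon1964} is
\begin{equation}
V(q)=\tfrac12(q_1^2+q_2^2)+q_1^2q_2-\tfrac13q_2^3 .
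\end{equation}
As in Ref.~\cite{Cantisan2024}, the particle is launched from the origin with energy $E_0$ and a uniformly distributed angle $\theta$. Its initial state is $z=z(\theta)=(0,\sqrt{2E_0}(\sin\theta,\cos\theta))$. A bar denotes the average over $\theta$, and $\partial_E$ is the derivative with respect to the launching energy.

The particle escapes at the first time $\tau$ at which $|q|=R$. We choose $R$ so that, for some $R_1<R$,
\begin{equation}\label{convex}
|v|^2-q\cdot\nabla V>0\quad\text{whenever } H=E_0,\ |q|\ge R_1 .
\end{equation}
For the Hénon-Heiles system the left side equals $\frac52|v|^2+\frac12|q|^2-3E_0$, so any $R_1>\sqrt{6E_0}$ works. The left side is also $d(q\cdot v)/dt$. Hence a noiseless orbit that reaches $|q|=R_1$ keeps moving outward, and its radial speed is bounded below for $(R_1+R)/2\le|q|\le R+1$. Our theorems hold for every smooth potential with $V(0)=0$ that satisfies Eq.~(\ref{convex}).

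We denote by $T_0$ the noiseless escape time, seen as a function of the initial state, and by $T_\xi=\Ex\tau$ the mean escape time without resetting. Noise-enhanced stability means $\bar T_\xi>\bar T_0$.

A \emph{protocol} is a stopping time $\sigma$, which may depend on $\theta$. If $\sigma<\tau$, the particle returns instantly to the same state $z(\theta)$ and a new attempt begins. The mean escape time is then \cite{Pal2017,Keidar2024}
\begin{equation}\label{ratio}
T=\frac mp,\qquad m=\Ex(\sigma\wedge\tau),\qquad p=\Pb(\tau\le\sigma),
\end{equation}
where $\wedge$ denotes the minimum. We write $T_*$ and $\bar T_*$ for the infima of $T$ and $\bar T$ over all protocols. Our lower bounds have the form $m\ge p\,T_{\rm low}$ for every $\sigma$. Summing over attempts, they also cover rules that change from one attempt to the next.

Our protocols monitor one scalar signal $X_t$, associated with a unit vector $e$. The \emph{energy signal} is $X_t=(H(Z_t)-E_0)/\sqrt{2E_0}$, and in this case $e$ is the launching direction. A \emph{velocity signal} is the component along any $e$ of the difference between the noisy and noiseless velocities. Since $dH=2\xi\,dt+\ep\,v\cdot dW$, both satisfy
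\begin{equation}\label{signal}
\frac{1}{\ep\sqrt t}\,\sup_{s\le t}|X_s-\ep\,e\cdot W_s|\to0\quad\text{in probability as } t\to0,
\end{equation}
uniformly in $\theta$ and in bounded $\xi$. At $z$, the derivative $e\cdot\nabla_v$ equals $\sqrt{2E_0}\,\partial_E$ for the energy signal and $\partial_\theta/\sqrt{2E_0}$ for the transverse velocity signal.

We shall need two elementary bounds. The letters $C$ and $c$ stand for positive constants independent of $\xi$. First, from any state with $|q|<R$,
\begin{equation}\label{moments}
\Ex\tau^k\le C_k\,\xi^{-k}\qquad(\xi\le1).
\end{equation}
Indeed, a particle that stays inside for a unit time has initial speed at most $2R+\max_{|q|\le R}|\nabla V|+\ep|\int_0^1W\,dt|$. So above some energy it escapes within a unit time with probability at least $1/2$. Since $\cL H=2\xi$, it reaches that energy or escapes in a mean time at most $C/\xi$. Thus every interval of length $C'/\xi$ gives an escape probability of at least $1/4$, which proves Eq.~(\ref{moments}). The same argument bounds the moments for each fixed $\xi>1$.

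Second, let $\chi$ be the first time at which $|\ep W|=\delta$. For every stopping time $\nu\le L$ and integer $k\ge1$, the Burkholder-Davis-Gundy inequality $\Ex\sup_{t\le\nu}|W_t|^{2k}\le C_k\Ex\nu^k$ gives
\begin{equation}\label{bdg}
\Pb(\chi\le\nu)\le C_k(\xi/\delta^2)^kL^{k-1}\,\Ex\nu .
\end{equation}
The factor $\Ex\nu$ is what will allow us to treat protocols that reset arbitrarily often.

\section{Resetting based on an early check}\label{sec:check}

We begin with the simplest way of using the early fluctuations. A \emph{check} at time $t_1$ with sign $\varsigma=\pm1$ resets the particle on the event $F$ that the attempt is still running at time $t_1$ and $\varsigma X_{t_1}>0$. By Eq.~(\ref{signal}), as $t_1\to0$,
\begin{equation}\label{half}
\Pb(F)\to\tfrac12,\qquad \Ex[W_{t_1};F]=\varsigma\sqrt{t_1/2\pi}\,\bigl(e+o(1)\bigr).
\end{equation}

\begin{theorem}\label{th1}
Fix $\xi>0$ and $E_r<E_0$. Let $T$ be the mean escape time under resetting at the threshold $E_r$, as a function of the launching state. Adding a check changes it to
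\begin{equation}\label{checklaw}
T_{\rm check}=T-2\varsigma\sqrt{\xi t_1/\pi}\;e\cdot\nabla_vT+o(\sqrt{t_1}),
\end{equation}
uniformly in $\theta$ as $t_1\to0$.
\end{theorem}

\begin{proof}
Let $m(z')$ and $p(z')$ be the quantities of Eq.~(\ref{ratio}) for an attempt started at a state $z'$ with $|q|<R$ and $H>E_r$. They are bounded and solve $\cL m=-1$ and $\cL p=0$ weakly \cite{Stroock1972}. They are smooth because $\cL$ satisfies Hörmander's bracket condition \cite{Hormander1967}. Also $p(z)>0$, since noise paths close to a sharp forward kick have positive probability.

Put $\psi(z')=m(z')-T(z)\,p(z')$, so that $\psi(z)=0$ and $\nabla_v\psi(z)=p\,\nabla_vT$. The check discards the rest of the attempt on $F$. By the Markov property, the new values are $m'=m-\Ex[m(Z_{t_1});F]$ and $p'=p-\Ex[p(Z_{t_1});F]$. Therefore
\[
T_{\rm check}-T=\frac{m'-Tp'}{p'}=-\frac{\Ex[\psi(Z_{t_1});F]}{p'} .
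\]
The path stays near $z$ until $t_1$, except with probability $o(t_1)$. Taylor's formula then gives $\psi(Z_{t_1})=\ep\nabla_v\psi(z)\cdot W_{t_1}+O(t_1)$ in mean. Since $p'\to p/2$, Eq.~(\ref{half}) yields the result. All the estimates are uniform on the compact launching circle.
\end{proof}

For the energy signal and $\varsigma=-1$, the rule is to reset at time $t_1$ if the energy has decreased. It needs no knowledge of the angle, and it gives
\begin{equation}
\bar T_{\rm check}=\bar T+\sqrt{8\xi E_0t_1/\pi}\;\partial_E\bar T+o(\sqrt{t_1}).
\end{equation}
So it improves the fixed threshold whenever a more energetic launch escapes sooner on average. If the sign is chosen for each angle, it suffices that $\partial_ET\ne0$ at one angle. No condition on the coefficient of variation is involved.

A check on the transverse velocity gives an improvement unless $T$ is independent of $\theta$. Figure~12 of Ref.~\cite{Cantisan2024} shows that $T$ does depend on $\theta$ at $\xi_s$ with the best threshold. Given that observation, the value $8.81$ can be lowered with the same noise and the same resetting move.

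\section{Resetting based on a moving threshold}\label{sec:moving}

We now ask how much can be gained by any protocol when the noise is weak. Fix an angle with $T_0<\infty$. The exit is transversal, so $T_0$ is smooth near the orbit, and we can define
\begin{equation}
g=\nabla_vT_0(z),\qquad A(z)=\int_0^{T_0}\Delta_vT_0(\varphi_tz)\,dt .
\end{equation}
Given $\beta,M>0$, the \emph{moving threshold} resets at the first time $t\le M\xi$, if there is one, at which
\begin{equation}\label{moving}
(g\cdot e)\,X_t\ge t+\beta\xi .
\end{equation}
The left side estimates the delay caused by the fluctuation, and $t$ is the time lost by resetting. For the energy signal with $\partial_ET_0<0$, this is the threshold $E_r(t)=E_0-(t+\beta\xi)/|\partial_ET_0|$. It starts just below $E_0$ and recedes linearly.

\begin{theorem}\label{th2}
As $\xi\to0$, the following statements hold.

(a) Without resetting, or with a fixed threshold $E_r<E_0$, we have $T=T_0+\xi A+O(\xi^2)$. Every time-based protocol, even one tuned to $\xi$, has $T\ge T_0+\xi A-O(\xi^2)$.

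(b) The moving threshold gives $T=T_0+\xi(A-\gamma)+o(\xi)$, where $\gamma\to(g\cdot e)^2$ as $M\to\infty$ and then $\beta\to0$. For the energy signal, $(g\cdot e)^2=2E_0(\partial_ET_0)^2$.

(c) The optimum over all protocols is
\begin{equation}\label{optimum}
T_*=T_0+\xi\bigl(A-|\nabla_vT_0|^2\bigr)+o(\xi).
\end{equation}
\end{theorem}

The term $\xi A$ is the usual weak-noise correction \cite{Freidlin}. For a particle drifting along a line, the gain in (c) is the one obtained by reflection at the starting point. The lower bound below uses a test function, in the manner of Ref.~\cite{Janson2012}.

\begin{proof}
Let $\Theta=T_0+\xi A$. Near the orbit, $f\cdot\nabla T_0=-1$ and $f\cdot\nabla A=-\Delta_vT_0$. Hence $\cL\Theta=-1+O(\xi^2)$, and $\Theta=0$ at the exit. Fix a small $\delta$. By Gronwall's inequality, the path stays within $C\delta$ of the noiseless orbit until $\tau\wedge\chi$, and $\tau\wedge\chi\le T_0+1$.

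For any protocol, put $\nu=\sigma\wedge\tau\wedge\chi$, $x_t=\Theta(Z_t)-\Theta(z)$ and $D=\{\sigma<\tau\wedge\chi\}$. Equation~(\ref{bdg}) gives $\Pb(\chi\le\sigma\wedge\tau)=O(\xi^3)m$, and then Eq.~(\ref{moments}) gives $m-\Ex\nu=O(\xi^2)m$. Dynkin's formula for $\Theta$ at time $\nu$ therefore becomes
\begin{equation}\label{master}
m\bigl(1+O(\xi^2)\bigr)=\Theta(z)\,p-\Ex[x_\sigma;D],
\end{equation}
uniformly over protocols. Moreover, for any fixed $t_0>0$ we can take $\delta$ so small that
\begin{equation}\label{late}
x_t\le-t_0/2\qquad\text{for } t_0\le t\le\tau\wedge\chi .
\end{equation}

(a) Without resetting, or with a fixed threshold and small $\delta$, the event $D$ is empty. For a deterministic $\sigma\ge t_0=T_0/2$, Eq.~(\ref{late}) gives $x_\sigma\le0$ on $D$. For a deterministic $\sigma<t_0$, success requires $\chi\le\tau$, so $p=O(\xi^3)m$. In both cases $m\ge p\,(\Theta(z)-O(\xi^2))$. This inequality is linear, so it survives averaging over a random $\sigma$ independent of the noise.

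(b) We may assume $g\cdot e\neq0$. Put $t=\xi s$ and $W_t=\sqrt\xi\,\widetilde W_s$. Uniformly for $s\le M$, the process $X_t/\xi$ approaches $\sqrt2\,e\cdot\widetilde W_s$ in probability. Similarly, $x_t/\xi$ approaches $\sqrt2\,g\cdot\widetilde W_s-s$ in mean square. So $\sigma/\xi$ approaches the first time at which $\sqrt2(g\cdot e)\,e\cdot\widetilde W_s-s$ reaches $\beta$.

Let $Q$ be the probability that this happens by time $M$. The component of $\widetilde W$ orthogonal to $e$ is centered and independent of this time. Hence $\Ex[x_\sigma;D]=\xi\beta Q+o(\xi)$ and $p\to1-Q$, and Eq.~(\ref{master}) gives $\gamma=\beta Q/(1-Q)$. Finally, $Q\to\exp[-\beta/(g\cdot e)^2]$ as $M\to\infty$, so that $\gamma\to(g\cdot e)^2$ as $\beta\to0$.

(c) The upper bound follows from (b) with $e$ parallel to $g$. For the lower bound, fix $\eta>0$ and set $b=\xi(|g|^2+\eta)$. Let $k(x)=e^{x/b}$ for $x\le0$ and $k(x)=1+x/b$ for $x\ge0$. This function is positive, has a Lipschitz derivative, and satisfies $x\le b\,(k(x)-1)$. The drift of $k(x_t)$ is negative where $x_t>0$. Where $x_t<0$ it equals
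\[
\frac{e^{x_t/b}}{b}\left[-1+O(\xi^2)+\frac{|\nabla_v\Theta|^2}{|g|^2+\eta}\right].
\]
If $t_0$ and $\delta$ are small, the bracket is negative for $t\le t_0$. For $t\ge t_0$, Eq.~(\ref{late}) makes the drift exponentially small in $1/\xi$. Thus $\Ex k(x_\nu)\le1+O(\xi^2)m$, and
\[
\Ex[x_\sigma;D]\le b\,\bigl(\Ex k(x_\nu)-\Pb(D)\bigr)\le b\,p+O(\xi^2)m .
\]
Equation~(\ref{master}) now gives $T\ge\Theta(z)-b-O(\xi^2)$, and $\eta$ is arbitrary.
\end{proof}

Thus, when $A>0$, noise-enhanced stability at a given angle can be reversed at first order if and only if $|\nabla_vT_0|^2>A$. Averaging over angles amplifies the gain.

\begin{corollary}
In the Hénon-Heiles system with any $E_0>1/6$, let $\bar T$ be the mean escape time for a fixed threshold $E_r<E_0$. Then $(\bar T-\bar T_*)/\xi\to\infty$ as $\xi\to0$.
\end{corollary}

\begin{proof}
The straight orbits $\theta=0$ and $\theta=2\pi/3$ leave through different exits. The three exits are disjoint at $|q|=R$, and the angles that use each of them form an open set. So there is an interval of escaping angles with an endpoint that never escapes. There $T_0\to\infty$, and hence $\int(\partial_\theta T_0)^2d\theta=\infty$ on the interval.

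Theorem~\ref{th2} is uniform on compact subintervals. On such a subinterval we use the moving threshold on the transverse velocity, and elsewhere we keep the fixed threshold. The gain, divided by $\xi$, can then be made arbitrarily large.
\end{proof}

\section{Resetting in the chaotic regime}\label{sec:chaos}

We now find the true size of the averaged gain and compare it with the delay caused by the noise. Let $S\neq\emptyset$ be the set of angles whose noiseless orbit never escapes, and let $d(\theta)$ be the distance from $\theta$ to $S$. Let $\Omega$ be the chaotic saddle, formed by the noiseless orbits of energy $E_0$ that stay in $|q|<R$ at all positive and negative times. We make the following assumptions.

\begin{enumerate}
\item[(H1)] $\Omega$ is a uniformly hyperbolic set without equilibria.
\item[(H2)] The launching circle is transverse to the stable manifolds of $\Omega$. That is, for $\theta\in S$ the direction of $D\varphi_t\,\partial_\theta z$ tends to the unstable direction.
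\item[(H3)] There is $\alpha\in(0,1)$ such that, on every open arc meeting $S$, the angles with $d<r$ have measure $r^{\alpha+o(1)}$ as $r\to0$.
\item[(H4)] For at least one $\theta_*\in S$, the vector $D\varphi_t\,\partial_Ez$ grows exponentially.
\end{enumerate}

The number $\alpha$ is the uncertainty exponent \cite{Grebogi1983}, so $S$ has box dimension $1-\alpha$. Given (H1) and (H2), condition (H3) is the standard scaling of a transitive horseshoe \cite{Palis1993}. Condition (H4) says that some point of $S$ moves at a nonzero rate when $E_0$ changes.

\begin{theorem}\label{th3}
Under (H1)--(H3), the following statements hold as $\xi\to0$.

(a) Without resetting, $|\bar T_\xi-\bar T_0|\le\xi^{1/2-o(1)}$. A fixed threshold gives $\bar T\ge\bar T_0-\xi^{1/2-o(1)}$.

(b) Every protocol gives $\bar T\ge\bar T_0-\xi^{\alpha/2-o(1)}$.

(c) A single check on the transverse velocity, applied on a suitable set of angles, gives $\bar T\le\bar T_0-\xi^{\alpha/2+o(1)}$. Under (H4), a single check on the energy does the same.

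In particular, $\bar T_*<\bar T_0$ for all sufficiently small $\xi$, and
\begin{equation}\label{law}
\bar T_0-\bar T_*=\xi^{\alpha/2+o(1)} .
\end{equation}
\end{theorem}

The reason is that a given realization of the noise acts almost like a rigid shift of the launching angle, which hardly changes the average. Resetting selects the shifts that lead away from $S$. This saves a time of order one on the fraction $\xi^{\alpha/2}$ of angles that lie within $\sqrt\xi$ of $S$. Three lemmas make this precise.

We treat the noise path by path. For a continuous $w$ with $w(0)=0$, write $Z=Y+Bw$, where $Bw=(0,w)$ and $\dot Y=f(Y+Bw)$. The noise corresponds to $w=\ep W$, and $\|w\|$ is the supremum norm on the time interval considered. Let $J(t,s)$ be the propagator of $\dot x=Df(Z_t)x$. Put $u(t)=\partial_\theta Y_t=J(t,0)\partial_\theta z$, and let $P_t$ be the orthogonal projection onto $u(t)^\perp$.

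We call a trajectory \emph{admissible} up to time $t$ if it stays in $|q|\le R+1$ and $(1+t)\|w\|\le\delta_0$. Since $dH(Y)/dt=O(\|w\|)$, its energy stays within $C(1+t)\|w\|$ of $E_0$.

\begin{lemma}\label{l1}
There is $\lambda>0$ such that, for each $\eta\in(0,\lambda/2)$, there are $\delta_0$ and $C$ for which every admissible trajectory satisfies, for $0\le s\le t$,
\begin{equation}\label{hyp}
|u(t)|\ge C^{-1}e^{\lambda(t-s)}|u(s)|,\qquad \|P_tJ(t,s)\|\le Ce^{\eta(t-s)},\qquad \|J(t,s)\|\le C\frac{|u(t)|}{|u(s)|}.
\end{equation}
The first and second derivatives of $Y_t$ with respect to $(\theta,w)$ are bounded by $C|u(t)|$ and $C|u(t)|^2$, respectively.
\end{lemma}

\begin{proof}
We use the usual cone argument \cite{Katok1995}. On $\Omega$ there is an invariant splitting $\mathbb R^4=E^u\oplus E^{cs}$ with $E^{cs}=E^s\oplus E^c$, where $E^c$ is the symplectic complement of $E^u\oplus E^s$. The linearized flow preserves the vector $f\in E^c$ and the functional $dH$, so it acts on the plane $E^c$ as a shear. Hence vectors in $E^{cs}$ grow at most linearly, while those in $E^u$ grow at least like $e^{2\lambda t}/C$ for some $\lambda>0$. Choose a time $t_b$ at which these growth factors are at most $e^{\eta t_b}/2$ and at least $4e^{\lambda t_b}$, respectively.

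Extend the splitting continuously to a neighborhood $U$ of $\Omega$, with the norm $\max(|x^u|,|x^{cs}|)$. If $U$ and $\delta_0$ are small, then along segments in $U$ the matrix $J(s+t_b,s)$ is arbitrarily close to a block diagonal matrix with these bounds. It therefore preserves the cone $|x^{cs}|\le|x^u|$ and stretches its vectors by at least $e^{\lambda t_b}$. For $u$ in the cone, projection along $u$ identifies $\mathbb R^4/\mathbb Ru$ with $E^{cs}$ and has norm at most $2$. The induced map on this quotient then has norm at most $e^{\eta t_b}$. Iteration gives the first two bounds while the trajectory is in $U$ and $u$ is in the cone.

Only bounded time intervals are left out. For small $\delta_0$, an admissible trajectory lies in $U$ except during initial and final intervals of bounded length. Otherwise a limit would be a complete confined orbit outside $\Omega$, contradicting Eq.~(\ref{convex}). By (H2) and the compactness of $S$, the vector $u$ enters the cone in a bounded time for all angles in a neighborhood of $S$. The other angles leave $|q|\le R+1$ in a bounded time. Bounded intervals only affect $C$.

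Next, decompose a solution of $\dot x=Df\,x+h$ as $x=a\,u+n$, with $n=P_tx$. Direct differentiation gives
\begin{equation}\label{split}
\dot a=\frac{\langle u,(Df+Df^{\sf T})n+h\rangle}{|u|^2}.
\end{equation}
For $h=0$, the first two bounds give $|a(t)|\le C|x(s)|/|u(s)|$, and the third bound follows.

Finally, we apply Duhamel's formula. First derivatives have bounded initial values and source terms, so they are at most $C|u(t)|(1+\int_0^t|u|^{-1}ds)\le C|u(t)|$. Second derivatives have source terms $O(|u|^2)$, so they are at most $C|u(t)|(1+\int_0^t|u|\,ds)\le C|u(t)|^2$.
\end{proof}

In particular, $1/|u(s)|$ is a Lipschitz function of $(\theta,w)$. By continuity we obtain the following \emph{distortion bound}. Suppose that a noiseless orbit stays in $|q|\le R+1/2$ up to time $t$. Then a change of $(\theta,w)$ of size $\zeta\le c/|u(t)|$ alters $|u(s)|$ by at most a factor $2$, and alters $Y_s$ by at most $C\zeta|u(t)|$, for all $s\le t$.

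\begin{lemma}\label{l2}
For $\theta\notin S$, the noiseless quantity $|u(T_0)|$ lies between $c/d$ and $C/d$. Consequently $|\nabla T_0|\le C/d$ and $T_0\le\lambda^{-1}\log(C/d)$. Moreover:

(i) If $\|w\|\le cd$, the escape time $\tau(w)$ is continuously differentiable, with $\tau(w)=T_0+O(\|w\|/d)$ and $D\tau(w)=D\tau(0)+O(\|w\|/d^2)$.

(ii) There is $M$ such that, for small $r$, every gap of $S$ of length at least $2r$ contains a set of measure at least $cr$ on which $r/M\le d\le r$ and $|\partial_\theta T_0|\ge1/(2r)$.
\end{lemma}

\begin{proof}
Apply the distortion bound at the time when the orbit reaches $|q|=R+1/2$. All angles within $c/|u(T_0)|$ of $\theta$ then escape, so $d\ge c/|u(T_0)|$.

The converse is trivial when $T_0$ is bounded. Otherwise take $t=T_0-T_1$, where $T_1$ is a large constant. Then $\varphi_tz$ is as close to $\Omega$ as we wish, and $u(t)$ lies in the cone. The arc of radius $c/|u(t)|$ around $\theta$ is mapped to a curve in the energy surface of definite length and bounded curvature. This curve is uniformly transverse to the local stable manifolds of the orbits in $\Omega$, which have uniform size \cite{Katok1995}. So it meets one of them, and $d\le c/|u(t)|\le C/|u(T_0)|$. The two consequences follow from Eq.~(\ref{hyp}).

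(i) The perturbed path stays within $C\|w\|/d$ of the noiseless orbit, whose radial speed near the exit is bounded below. This gives the estimate for $\tau$. The implicit function theorem gives $D\tau=-q\cdot Dq/(q\cdot v)$ at time $\tau$. At the exit, $q$ and $v$ differ from their noiseless values by $O(\|w\|/d)$. By Lemma~\ref{l1}, $Dq=O(1/d)$ differs from its noiseless value by $O(\|w\|/d^2)$.

(ii) Let $\theta_0\in S$ be the left end of the gap, and let $t(\ell)$ be the first time at which $|u(t;\theta_0)|=1/\ell$. Take $\ell\le r$ and a large constant $M'$. By the distortion bound, at time $t(M'\ell)$ the orbit from $\theta_0+\ell$ has not escaped and has $|u|$ of order $1/\ell$. It also has $|u|$ of order $1/\ell$ when it escapes. Exponential growth then gives $T_0(\theta_0+\ell)=t(M'\ell)+O(1)$.

The growth rate of $|u|$ is bounded above, so $t(M'r/M)-t(M'r)\ge c\log M$. For large $M$, the function $T_0$ thus drops by at least $1$ between $\theta_0+r/M$ and $\theta_0+r$. Since $|\partial_\theta T_0|\le CM/r$ on this interval, the claim follows.
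\end{proof}

The next lemma shows that the noise hardly changes the averaged survival probability. We absorb the perturbation into a shift along the unstable direction. This idea comes from linear response theory \cite{Ruelle1997}, and the orthogonal projection from least squares shadowing \cite{Ni2017}.

\begin{lemma}\label{l3}
Let $N_w(t)$ be the fraction of angles with $\tau(w)>t$, and let $\delta'=C\|w\|e^{\eta t}$. If $\delta'$ is small, then
\begin{equation}
(1-\delta')N_0(t+\delta')\le N_w(t)\le(1+\delta')N_0(t-\delta').
\end{equation}
\end{lemma}

\begin{proof}
Consider the forcing $\rho w$ for $0\le\rho\le1$, and put $y=\partial_\rho Y$. It solves $\dot y=Df\,y+Df\,Bw$ with $y(0)=0$. Write $y(s)=a(s)u(s)+n(s)$ as before. Equations~(\ref{hyp}) and (\ref{split}) give $|n(s)|\le C\|w\|e^{\eta s}$ and $|a(t)-a(s)|\le C\|w\|e^{\eta s}/|u(s)|$. So the number $a=a(t)$, which depends on $(\theta,\rho)$, satisfies
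\begin{equation}\label{shadow}
|a|\le C\|w\|,\qquad |y(s)-a\,u(s)|\le C\|w\|e^{\eta s}\quad(s\le t).
\end{equation}

We also need $\partial_\theta a$. The vector $\omega(s)=\partial_\theta y(s)-a\,\partial_\theta u(s)$ solves
\[
\dot\omega=Df\,\omega+D^2f\,[u,\;y-au+Bw],\qquad \omega(0)=-a\,\partial_\theta^2z .
\]
Equations~(\ref{hyp}) and (\ref{shadow}) give $|\omega(t)|\le C\|w\|e^{\eta t}|u(t)|$. Differentiating $\langle y-au,u\rangle=0$ with respect to $\theta$ at time $t$, we find
\[
|u|^2\,\partial_\theta a=\langle\omega,u\rangle+\langle n,\partial_\theta u\rangle .
\]
Since $|\partial_\theta u|\le C|u|^2$, it follows that $|\partial_\theta a|\le C\|w\|e^{\eta t}$.

Now solve $d\theta/d\rho=-a(\theta,\rho)$. Along a solution, $dY_s/d\rho=y(s)-a\,u(s)$, so the trajectory moves by $O(\|w\|e^{\eta t})$ on the whole of $[0,t]$. A trajectory that lies in $|q|\le R$ at $\rho=0$ or at $\rho=1$ therefore stays admissible for all $\rho$. The resulting maps between the angles at $\rho=0$ and at $\rho=1$ are injective, with derivative $1+O(\|w\|e^{\eta t})$.

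The noiseless exit speed is bounded below. Hence these maps send $\{\tau(w)>t\}$ into $\{T_0>t-\delta'\}$, and $\{T_0>t+\delta'\}$ into $\{\tau(w)>t\}$. Comparing measures completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Lemma~\ref{l2} and (H3) give $N_0(t)\le Ce^{-\alpha\lambda t/2}$, so $\bar T_0<\infty$. Put $L=L_0\log(1/\xi)$. We choose $L_0$ so that $N_0(L-1)=O(\xi^3)$, and so that $T_0\le L/2$ whenever $d\ge\xi$. Then we fix a small $\eta$ and take $\delta=\xi^{1/2-\eta}$ in the definition of $\chi$. By Eq.~(\ref{bdg}), $\Pb(\chi\le L)$ is smaller than any power of $\xi$.

(a) If $\chi>L$, Lemma~\ref{l3} applies for all $t\le L$ with $\delta'=C\xi^{1/2-(1+L_0)\eta}$. Integrating over $t$, the angular average of $\tau\wedge L$ equals $\bar T_0+O(\delta')$. The angular average of $\Pb(\tau>L)$ is $O(\xi^3)$, so by Eq.~(\ref{moments}) later times contribute $O(\xi^2)$. Hence $\bar T_\xi=\bar T_0+O(\delta')$.

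If $\chi>L$, a fixed threshold is not reached before $\tau\wedge L$. For that protocol, $T\ge m\ge\Ex[\tau\wedge L;\chi>L]$, and so $\bar T\ge\bar T_0-O(\delta')$. Both claims follow because $\eta$ is arbitrary.

(b) For $d\ge C\delta$, put $T_{\rm low}=T_0-C\delta/d$. Apply Lemma~\ref{l2}(i) to the noise path frozen after time $\tau$. It shows that either $\tau\ge T_{\rm low}$ or $\chi\le\tau\wedge L$. Thus, for every protocol, Eq.~(\ref{bdg}) gives
\[
p\,T_{\rm low}\le m+L\,\Pb(\chi\le\sigma\wedge\tau\wedge L)\le(1+\xi)\,m .
\]
For the remaining angles we use $T\ge0$. Therefore
\[
\bar T_0-\bar T\le L\xi+C\int_{d\ge C\delta}\frac{\delta}{d}\,d\theta+\int_{d<C\delta}T_0\,d\theta\le\delta^{\alpha-o(1)} .
\]
The last step sums (H3) over dyadic ranges of $d$, using $\alpha<1$ and $T_0\le\lambda^{-1}\log(C/d)$. Again $\eta$ is arbitrary.

(c) \emph{Choice of the angles.} For the energy signal, decompose the noiseless vector $J(t,0)\partial_Ez$ as $a(t)u+n$. Equations~(\ref{hyp}) and (\ref{split}) give $|n(t)|\le Ce^{\eta t}$ and $|a(t)-a(s)|\le Ce^{\eta s}/|u(s)|$. At $\theta_*$, the coefficient $a(t)$ therefore has a limit. The limit is nonzero, because otherwise the vector would grow more slowly than any exponential, contrary to (H4). By continuity at a fixed large $s$, we have $|a(T_0)|\ge c$ on an arc $I$ around $\theta_*$. On this arc,
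\begin{equation}\label{lever}
\partial_ET_0=a(T_0)\,\partial_\theta T_0+O(e^{\eta T_0}),\qquad e^{\eta T_0}\le Cd^{-1/2}.
\end{equation}
For the transverse signal, $I$ can be any arc that meets $S$.

The arc $I$ contains at least $r^{\alpha-1+o(1)}$ gaps of length at least $2r$. To see this, take a smaller arc meeting $S$ and put $r'=r^{1-\kappa}$ with $\kappa>0$. In the smaller arc, the set $\{d<r'\}$ has measure $(r')^{\alpha+o(1)}$. The set $S$ and the gaps shorter than $2r$ contribute at most $r^{\alpha+o(1)}$, which is negligible. Each longer gap contributes at most $2r'$. Letting $\kappa\to0$ gives the count.

Take $r=\xi^{1/2-2\eta}$. By Lemma~\ref{l2}(ii) and Eq.~(\ref{lever}), there is a set $G\subset I$ of measure at least $r^{\alpha+o(1)}$ on which
\[
r/M\le d\le r,\qquad |g|\le C/r,\qquad |g\cdot e|\ge c/r .
\]
On $G$ we apply one check, with $\varsigma$ the sign of $g\cdot e$ and $t_1=c_1\xi/r^2=c_1\xi^{4\eta}$. Outside $G$ we never reset.

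\emph{Gain at each angle of $G$.} Equation~(\ref{ratio}) gives the exact formula
\begin{equation}\label{gain}
T_\xi-T=\frac{\Ex[\tau-T_\xi-t_1;F]}{1-\Pb(F)} .
\end{equation}
Let $\hat w(t)=\ep W_{t\wedge t_1}$ be the early part of the noise, and put $\tau^\circ=\tau(\ep W-\hat w)$. This time is independent of $F$, so
\[
\Ex[\tau-T_\xi;F]=\Ex\bigl[(\tau-\tau^\circ)(\mathbf 1_F-\Pb(F))\bigr].
\]

To first order, $\hat w$ displaces the state at time $t_1$ by $B\hat w(t_1)+O(t_1\|\hat w\|)$, and it exerts no force afterwards. Hence $D\tau(0)\hat w=\ep\,g\cdot W_{t_1}+O(t_1\|\hat w\|/r)$. If $\chi>L$, Lemma~\ref{l2}(i) applies along the segment from $\ep W-\hat w$ to $\ep W$, because $\delta/r\to0$. It gives
\[
\tau-\tau^\circ=\ep\,g\cdot W_{t_1}+O\bigl((t_1+\delta/r)\,\|\hat w\|/r\bigr).
\]
Here $\Ex\|\hat w\|\le C\ep\sqrt{t_1}$. The event $\chi\le L$ contributes $O(\xi)$, by Eq.~(\ref{moments}) and the Cauchy-Schwarz inequality. Substituting in Eq.~(\ref{gain}) and using Eq.~(\ref{half}), we obtain
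\[
T_\xi-T=2\sqrt{\xi t_1/\pi}\,|g\cdot e|-t_1+o(\xi/r^2)\ge c_2\,\xi/r^2,
\]
with $c_2>0$ if $c_1$ is small.

\emph{Average.} Integrating over $G$, we find $\bar T_\xi-\bar T\ge\xi^{\alpha/2+(4-2\alpha)\eta+o(1)}$. Since $\alpha<1$, for small $\eta$ this is much larger than the bound on $|\bar T_\xi-\bar T_0|$ in (a). Letting $\eta\to0$ sufficiently slowly as $\xi\to0$ proves (c).
\end{proof}

\section{Comparison between protocols}\label{sec:comparison}

Table~\ref{tab} collects the weak-noise results. Time-based resetting and fixed thresholds cannot change the first-order effect of the noise at a given angle. A clock does not see the fluctuations, and a fixed threshold is almost never reached. A fixed resetting interval $t_r$ is even harmful on average. For the angles with $T_0>t_r$, Eq.~(\ref{bdg}) shows that $m/p\to\infty$.

\begin{table}[h]
\caption{Weak-noise performance. The middle column is the time saved at one escaping angle, relative to no resetting (Theorem~\ref{th2}). The last column is the averaged time saved relative to the noiseless system, under (H1)--(H4).}
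\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Protocol & $T_\xi-T$ & $\bar T_0-\bar T$\\ \hline
Fixed time interval & at most $O(\xi^2)$ & tends to $-\infty$\\
Fixed energy threshold \cite{Cantisan2024} & $O(\xi^2)$ & at most $\xi^{1/2-o(1)}$\\
Early energy-based rules & $2E_0(\partial_ET_0)^2\,\xi+o(\xi)$ & $\xi^{\alpha/2+o(1)}$\\
Best causal protocol & $|\nabla_vT_0|^2\,\xi+o(\xi)$ & $\xi^{\alpha/2+o(1)}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

In the chaotic regime, the margin of the energy check exceeds any margin of a fixed threshold by a factor of at least $\xi^{-(1-\alpha)/2+o(1)}$. Full knowledge of the trajectory cannot improve its exponent. The protocol is also economical. It resets about once per launch in $G$ and never elsewhere, so the averaged number of resets tends to zero. Its drawback is that $G$ and the sign of the check must be computed beforehand from the noiseless escape times.

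The two kinds of energy-based resetting are complementary. A fixed threshold removes the rare, deep energy drops that matter near the trapping peak. An early rule exploits the small fluctuations present in every attempt. Theorem~\ref{th1} shows that they can be combined.

\section{Conclusions and discussion}\label{sec:conclusions}

We have shown that resetting can do more than cancel noise-enhanced stability. An early check improves a fixed energy threshold at any noise amplitude, under a derivative criterion. For weak noise, a linearly moving threshold attains the best possible first-order gain. In hyperbolic chaotic scattering, an energy check makes the noisy escape faster than the noiseless one for all weak noise. Equation~(\ref{law}) also gives a quantitative form to the observation of Ref.~\cite{Cantisan2024} that chaos helps resetting: a larger fractal dimension $1-\alpha$ means a larger weak-noise gain.

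The results have different scopes. Theorems~\ref{th1} and \ref{th2} and the corollary hold for the Hénon-Heiles system without any assumption on its chaotic dynamics. Theorem~\ref{th3} depends on (H1)--(H4), which we have not proved for that system. Hyperbolicity has been established for certain potentials made of steep repelling hills \cite{Rapoport2008}. For the Hénon-Heiles system, simulations place the hyperbolic regime above $E_0\approx0.23$ \cite{Nieto2021}. However, tiny islets of stability occur at some higher energies \cite{Nieto2023}, so at $E_0=0.25$ hyperbolicity should be regarded as an idealization.

We have performed no simulations, and we do not give the numerical size of the improvement at $\xi_s$. As in Ref.~\cite{Cantisan2024}, resets are instantaneous and measurements are exact. Early protocols rely on both assumptions, so a natural next step is to find the optimum when each reset or measurement has a cost.

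\end{document}
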